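\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\newcommand{\kb}{\overline{k}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rep}{\rep_{Q,d}}
\newcommand{\Repgs}{\rep_{Q,d}^{\theta-gs}}
\newcommand{\RepD}{\rep_{Q,d',D}}
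\newcommand{\G}{\mathbf{G}_{Q,d}}
\newcommand{\GD}{\mathbf{G}_{Q,d',D}}
\newcommand{\Modgs}{\mathcal{M}_{Q,d}^{\theta-gs}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lmt}{\longmapsto}

\title{Rational points of quiver moduli spaces via Schur indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic moduli problems (14D20), Representations of quivers (16G20), Division algebras (16K20)}

\begin{document}

\begin{abstract}
Over a perfect field $k$, Hoskins and Schaffhauser decomposed the set of rational points of a moduli space of geometrically stable quiver representations into pieces indexed by the Brauer group, and identified each piece with a set of representations over a division algebra. We give a short proof of their theorem by linear algebra. For a stable $\overline{k}$-representation defining a rational point, we take its smallest direct power that is defined over $k$. By minimality, the endomorphisms of the resulting $k$-representation form a division algebra, and the $k$-representation itself is the required representation over that algebra.
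\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $Q$ be a quiver with vertex set $V$ and let $k$ be a perfect field. To a non-zero dimension vector $d\in\mathbb{N}^V$ and a stability parameter $\theta\in\mathbb{Z}^V$, geometric invariant theory attaches a $k$-variety $\Modgs$ whose $\kb$-points are the isomorphism classes $[M]$ of $\theta$-stable $d$-dimensional $\kb$-representations of $Q$ \cite{King,Seshadri}. It is the quotient of an open subset $\Repgs$ of an affine space $\Rep$ by a product $\G$ of general linear groups. A $k$-point of this variety need not come from a $k$-representation. Hoskins and Schaffhauser \cite{HS} proved that it always comes from a unique representation over a central division algebra. In this paper, we give an elementary proof of their result.

\subsection{The decomposition and its modular interpretation}

The statements involve two notions from \cite{HS}, which are recalled in $\S$\ref{sec_type}. The \emph{type map}
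\[ \cT:\Modgs(k)\lra H^2(\Gal_k,\kb^\times)\cong\Br(k) \]
assigns a Brauer class to each rational point. A \emph{modifying family} $u$ determines a $2$-cocycle $c_u$ and new Galois actions on $\Rep(\kb)$ and $\G(\kb)$, which are indicated by a left subscript $u$.

\begin{thm}[{\cite[Theorem 1.1]{HS}}]\label{thm_decomp}
Let $k$ be a perfect field. For every modifying family $u$, the map $M\lmt[M]$ induces a bijection from ${}_u\Repgs(\kb)^{\Gal_k}/{}_u\G(\kb)^{\Gal_k}$ onto $\cT^{-1}([c_u])$. Hence, for any choice of one family $u$ for each class in $\im\cT$,
\[ \Modgs(k)\simeq\bigsqcup_{[c_u]\in\im\cT}{}_u\Repgs(\kb)^{\Gal_k}/{}_u\G(\kb)^{\Gal_k}. \]
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{HS}}]\label{thm_div}
Let $k$ be a perfect field and let $D$ be a central division algebra over $k$ whose class lies in $\im\cT$. Then $d=\ind(D)\,d'$ for some $d'=d'_D\in\mathbb{N}^V$. There is a modifying family $u_D$ along which $\rep_{Q,d,\kb}$ and $\mathbf{G}_{Q,d,\kb}$ descend to smooth affine $k$-varieties $\RepD$ and $\GD$, with
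\begin{align*}
\RepD(k)&=\bigoplus_{a\in A}\Hom_D(D^{d'_{t(a)}},D^{d'_{h(a)}})\simeq{}_{u_D}\Rep(\kb)^{\Gal_k},\\
\GD(k)&=\prod_{v\in V}\Aut_D(D^{d'_v})\simeq{}_{u_D}\G(\kb)^{\Gal_k}.
\end{align*}
The fibre of $\cT$ over $D$ is in bijection with the set of isomorphism classes of $\theta$-geometrically stable $d'$-dimensional $D$-representations of $Q$, so that
\[ \Modgs(k)\simeq\bigsqcup_{D\in\im\cT}\rep_{Q,d'_D,D}^{\theta-gs}(k)/\mathbf{G}_{Q,d'_D,D}(k). \]
\end{thm}

\subsection{Outline of the argument}

The proof in \cite[$\S$3]{HS} starts from the type of a point and works towards a representation. It describes the fibres of $\cT$ by Hilbert's 90th Theorem, applied to $\mathbb{G}_m$, to $\G$ and to the twists of $\G$. It then obtains the divisibility of $d$ from the cohomology of the groups $\mathbf{PGL}_{d_v}$, and reaches $D$-representations through Galois descent and Morita equivalence.

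We construct the representation first and read off the type afterwards. Let $[M]$ be a rational point. First, restriction of scalars shows that some direct power of $M$ is defined over $k$. Second, if $\kb\otimes_kU\simeq M^{\oplus e}$ with $e\geq1$ minimal, then $D=\End(U)^{\mathrm{op}}$ is a division algebra, because the image of a non-zero singular endomorphism would give a smaller $e$. Third, $U$ is tautologically a $D$-representation, and it is the one we want. In particular, $\ind(D)=e$ divides $d_v$ because $U_v$ is a vector space over $D$.

This proves Theorem \ref{thm_div}, and Theorem \ref{thm_decomp} for the families $u_D$, without Hilbert's 90th Theorem, non-Abelian cohomology sets, gerbes or any effectivity theorem for descent. Passing to an arbitrary family $u$ amounts to a twisted form of Hilbert's 90th Theorem, which we derive from the same minimality lemma. Apart from elementary field theory and the Nullstellensatz, we quote only what is needed to state the theorems: the description of $\Modgs(\kb)$ and the identification of $\Br(k)$ with $H^2(\Gal_k,\kb^\times)$. The further results of \cite[$\S$4]{HS} on stacks of twisted representations are not treated here.

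\subsection{Connections to Schur indices and earlier work}

The idea of taking the smallest power defined over the base field is classical: it is one definition of the Schur index of a representation of a finite group (\textit{cf.}\ \cite[$\S$70]{CR}). Its link with moduli problems is also known. For stable bundles, Krashen and Lieblich \cite{KL} use twisted sheaves to identify the Brauer obstruction at a point of the moduli space with an endomorphism division algebra. Biswas, Dhillon and Hoffmann \cite[Example 5.2 and Theorem 5.3]{BDH} describe the residual gerbe of a coherent sheaf through the endomorphisms of its restriction of scalars. These two works are the closest to ours. Related results are due to Scavia \cite{Scavia} for residual gerbes of quiver representations, to Hayashi \cite{Hayashi} for descent data on simple objects in linear categories, and to Reineke \cite[$\S$4]{Reineke} for stable quiver representations over finite fields. Korthauer and Schr\"oer \cite{KS} treat rational points of moduli spaces of Schur representations in much greater generality, using non-Abelian cohomology. Our contribution is to show that the Schur index argument alone yields Theorems \ref{thm_decomp} and \ref{thm_div}, including the comparison with the type map.

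\subsection{Structure of the paper}

In $\S$\ref{sec_prelim}, we collect the definitions. In $\S$\ref{sec_main}, we prove Theorem \ref{thm_div}, and in $\S$\ref{sec_families} we deduce Theorem \ref{thm_decomp}. Finally, $\S$\ref{sec_moduli} records the consequence for fields of moduli.

\medskip
\noindent\textbf{Notation.} A quiver $Q=(V,A,h,t)$ has finitely many vertices and arrows, and $a\in A$ goes from $t(a)$ to $h(a)$. The field $k$ is perfect, $\Gal_k:=\Gal(\kb/k)$ acts on matrices entry by entry, and $\otimes$ means $\otimes_k$. Representations and division algebras are finite-dimensional, $D$-modules are right modules, and $W^n$ is the direct sum of $n$ copies of $W$. As usual in Galois cohomology, cochains on $\Gal_k$ are locally constant.

\section{Representations over fields and division algebras}\label{sec_prelim}

\subsection{Stability and the moduli space}

A representation $W$ of $Q$ over a field consists of vector spaces $W_v$ and linear maps $W_{t(a)}\lra W_{h(a)}$. Morphisms between $k$-representations $U$ and $X$ are the solutions of a system of $k$-linear equations, so
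\begin{equation}\label{eq_hom}
\kb\otimes\Hom(U,X)=\Hom(\kb\otimes U,\kb\otimes X).
\end{equation}
The slope of $W\neq0$ is $\mu_\theta(W):=\sum_v\theta_v\dim W_v/\sum_v\dim W_v$, and $W$ is \emph{$\theta$-stable} if $\mu_\theta(W')<\mu_\theta(W)$ for all subrepresentations $0\neq W'\subsetneq W$. A non-zero endomorphism of a stable representation is invertible: otherwise its kernel and image would both have slope less than $\mu_\theta(W)$, which is a weighted mean of these two slopes. Subtracting an eigenvalue, we get
\begin{equation}\label{eq_schur}
\End(W)=\kb\quad\text{for every $\theta$-stable $\kb$-representation $W$.}
\end{equation}

The group $\G:=\prod_v\GL_{d_v}$ acts on $\Rep:=\prod_a\Mat_{d_{h(a)}\times d_{t(a)}}$ by $g\cdot M=(g_{h(a)}M_ag_{t(a)}^{-1})_a$. We view points of $\Rep(\kb)$ as representations, so that orbits are isomorphism classes, and we view $\kb^\times$ as the subgroup of scalars in $\G(\kb)$. The moduli space $\Modgs$ is the quotient of the stable locus $\Repgs$ for King's linearisation. The set $\Repgs(\kb)$ consists of the $\theta$-stable points \cite[Proposition 3.1]{King}, and the quotient morphism, which is defined over $k$, identifies $\Modgs(\kb)$ with $\Repgs(\kb)/\G(\kb)$ \cite[Theorem 4]{Seshadri}. As $k$ is perfect, taking Galois fixed points gives
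\begin{equation}\label{eq_points}
\Modgs(k)=\{[M] : M\in\Repgs(\kb)\text{ and }\tau(M)\simeq M\text{ for all }\tau\in\Gal_k\}.
\end{equation}
We need nothing else about the moduli space.

\subsection{Modifying families and the type map}\label{sec_type}

\begin{defn}
A \emph{modifying family} is a locally constant map $u:\Gal_k\lra\G(\kb)$ such that $u_1=1$ and
\[ c_u(\sigma,\tau):=u_\sigma\,\sigma(u_\tau)\,u_{\sigma\tau}^{-1}\in\kb^\times\quad\text{for all }\sigma,\tau\in\Gal_k. \]
The \emph{modified actions} of $\tau$ on $\Rep(\kb)$ and $\G(\kb)$ are $M\lmt u_\tau\cdot\tau(M)$ and $g\lmt u_\tau\tau(g)u_\tau^{-1}$.
\end{defn}

\noindent The map $c_u$ is a $2$-cocycle. Multiplying the $u_\tau$ by scalars changes it by a coboundary and leaves the modified actions unchanged.

Let $[M]\in\Modgs(k)$. Choose elements $u_\tau$, depending only on $\tau(M)$, with $u_\tau\cdot\tau(M)=M$ and $u_1=1$. By \eqref{eq_schur}, they are unique up to scalars and form a modifying family. The \emph{type} of $[M]$ is
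\[ \cT([M]):=[c_u]\in H^2(\Gal_k,\kb^\times). \]
It depends only on $[M]$, since for $g\cdot M$ one can use the family $gu_\tau\tau(g)^{-1}$, which has the same cocycle.

\subsection{Division algebras}

We fix one central division algebra $D$ over $k$ in each isomorphism class, together with a $\kb$-algebra isomorphism $\iota:\kb\otimes D\lra\Mat_e(\kb)$, where $e=\ind(D)=\sqrt{\dim_kD}$. As automorphisms of $\Mat_e(\kb)$ are inner, there is a locally constant map $b:\Gal_k\lra\GL_e(\kb)$ with $b_1=1$ and
\begin{equation}\label{eq_b}
\iota\big((\tau\otimes1)z\big)=b_\tau\,\tau(\iota(z))\,b_\tau^{-1}\quad\text{for all }z\in\kb\otimes D.
\end{equation}
The matrices $b_\sigma\sigma(b_\tau)b_{\sigma\tau}^{-1}$ are scalar and define a class $[D]\in H^2(\Gal_k,\kb^\times)$. The map $D\lmt[D]$ is the standard bijection $\Br(k)\cong H^2(\Gal_k,\kb^\times)$ appearing in the theorems \cite[Chapter X, $\S$5]{Serre}.

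A \emph{$D$-representation} $N$ of $Q$ is a representation in $D$-vector spaces. It has an underlying $k$-representation, and for a field extension $F/k$, the algebra $F\otimes D$ acts on the $F$-representation $F\otimes N$.

\begin{defn}\label{def_gs}
A non-zero $D$-representation $N$ is \emph{$\theta$-geometrically stable} if, for every field extension $F/k$, all subrepresentations $0\neq Y\subsetneq F\otimes N$ preserved by $F\otimes D$ satisfy $\mu_\theta(Y)<\mu_\theta(F\otimes N)$.
\end{defn}

\noindent In \cite{HS}, this is phrased over the division algebra Morita equivalent to $F\otimes D$. The condition is the same, as the equivalence preserves subobjects and rescales all dimensions by one constant.

For $d'\in\mathbb{N}^V$, let $\RepD$ be the affine space of the $k$-vector space $\bigoplus_a\Mat_{d'_{h(a)}\times d'_{t(a)}}(D)$. Let $\GD$ be the unit group of the $k$-algebra $\prod_v\Mat_{d'_v}(D)$; it is the open subset of an affine space on which left multiplication has non-zero determinant. Both are smooth affine $k$-varieties. Matrices over $D$, acting on columns, are the $D$-linear maps, so the orbits of $\GD(k)$ on $\RepD(k)$ are the isomorphism classes of $d'$-dimensional $D$-representations. We write $\RepD^{\theta-gs}(k)$ for the set of $\theta$-geometrically stable points.

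\section{Rational points and division algebras}\label{sec_main}

\subsection{Splitting a representation over a division algebra}\label{sec_split}

Let $D$ have index $e$ and suppose that $d=ed'$. Applying $\iota$ to each entry gives isomorphisms
\[ \iota:\kb\otimes\Mat_{p\times q}(D)\lra\Mat_{ep\times eq}(\kb) \]
compatible with matrix products. They identify the base changes of $\RepD$ and $\GD$ to $\kb$ with $\rep_{Q,d,\kb}$ and $\mathbf{G}_{Q,d,\kb}$. Define a modifying family $u_D$, with $[c_{u_D}]=[D]$, by
\[ u_{D,\tau,v}:=\mathrm{diag}(b_\tau,\dots,b_\tau)\qquad(d'_v\text{ blocks}). \]
Read block by block, \eqref{eq_b} says that $\iota$ carries the natural Galois actions to the actions modified by $u_D$. In other words, $\RepD$ and $\GD$ are the descents along $u_D$. On fixed points, $\iota$ gives compatible bijections
\begin{equation}\label{eq_fixed}
\RepD(k)\simeq{}_{u_D}\Rep(\kb)^{\Gal_k}\quad\text{and}\quad\GD(k)\simeq{}_{u_D}\G(\kb)^{\Gal_k}.
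\end{equation}

For $N\in\RepD(k)$, the space of $\kb\otimes N$ at a vertex $v$ is $\kb\otimes D^{d'_v}\simeq\Mat_{d_v\times e}(\kb)$. The arrows act on the left through the matrices $\iota(N_a)$, and $\kb\otimes D\simeq\Mat_e(\kb)$ acts on the right. Separating the $e$ columns, we obtain
\begin{equation}\label{eq_columns}
\kb\otimes N\simeq\iota(N)^e.
\end{equation}

\begin{lemma}\label{lem_stab}
$N$ is $\theta$-geometrically stable if and only if $\iota(N)$ is $\theta$-stable.
\end{lemma}

\begin{proof}
A right $\Mat_e(\kb)$-submodule of $\Mat_{d_v\times e}(\kb)$ consists of all matrices whose columns lie in a given subspace. So the subrepresentations tested in Definition \ref{def_gs} for $F=\kb$ are the $W^e$ with $0\neq W\subsetneq\iota(N)$. As $\mu_\theta(W^e)=\mu_\theta(W)$, the condition for $F=\kb$ says exactly that $\iota(N)$ is stable.

For any $F$, the subrepresentations violating the condition are the $F$-points of a single $k$-scheme $Z$ of finite type. Indeed, for each of the finitely many violating dimension vectors, invariance under the arrows and under $D$ defines a closed subscheme of a product of Grassmannians of the $k$-vector spaces $D^{d'_v}$; let $Z$ be their disjoint union. If $Z(\kb)$ is empty, then $Z$ is empty by the Nullstellensatz.
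\end{proof}

\noindent In particular, taking $D=k=\kb$, stability and geometric stability agree for $\kb$-representations.

\subsection{The smallest model}

In this subsection, $W$ is a $\kb$-representation of an arbitrary quiver with $\End(W)=\kb$. Then $\Hom(W^p,W^q)=\Mat_{q\times p}(\kb)$, and row and column operations show that
\begin{equation}\label{eq_rank}
\text{the image of a morphism $W^p\lra W^q$ whose matrix has rank $r$ is isomorphic to $W^r$.}
\end{equation}
A \emph{model} of $W^n$ is a $k$-representation $X$ with $\kb\otimes X\simeq W^n$.

\begin{lemma}\label{lem_min}
Suppose that $U$ is a model of $W^e$, where $e\geq1$ is the least integer for which a model exists. Then $\End(U)$ is a central division algebra over $k$ of index $e$.
\end{lemma}

\begin{proof}
By \eqref{eq_hom}, we have $\kb\otimes\End(U)\simeq\Mat_e(\kb)$, so $\End(U)$ has dimension $e^2$ and centre $k$. Let $f\in\End(U)$ be non-zero and let $r\geq1$ be the rank of its matrix. By \eqref{eq_rank}, the image $f(U)$ is a model of $W^r$. Minimality gives $r=e$, so $f(U)=U$ and $f$ is invertible.
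\end{proof}

\subsection{The fibres of the type map}

\begin{prop}\label{prop_surj}
Let $[M]\in\Modgs(k)$. Then there are a central division algebra $D$, a dimension vector $d'$ with $d=\ind(D)\,d'$, and $N\in\RepD^{\theta-gs}(k)$ such that $\iota(N)\simeq M$.
\end{prop}

\begin{proof}
The entries of $M$ lie in a finite extension $L/k$. Let $X$ be the $k$-representation with spaces $L^{d_v}$ and maps $M_a$. As $L/k$ is separable, $z\otimes\lambda\lmt(z\sigma(\lambda))_\sigma$ is an isomorphism $\kb\otimes L\simeq\prod_\sigma\kb$, where $\sigma$ runs over the $k$-embeddings of $L$ in $\kb$. Hence, by \eqref{eq_points},
\[ \kb\otimes X\simeq\bigoplus_\sigma\sigma(M)\simeq M^{[L:k]}. \]
So some non-zero power of $M$ has a model. Let $U$ be a model of $M^e$ with $e\geq1$ minimal. By \eqref{eq_schur} and Lemma \ref{lem_min}, we can identify $\End(U)^{\mathrm{op}}$ with one of our division algebras $D$, of index $e$.

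Each $U_v$ is then a right $D$-vector space, say of dimension $d'_v$, and the arrows are $D$-linear. From
\[ e^2d'_v=\dim_kU_v=ed_v \]
we get $d=ed'$. Choosing $D$-bases turns $U$ into a point $N\in\RepD(k)$, and $\iota(N)^e\simeq\kb\otimes U\simeq M^e$ by \eqref{eq_columns}. Thus $\iota(N)$ is isomorphic to the image of a projection of $M^e$, hence to some $M^r$ by \eqref{eq_rank}. Comparing dimensions gives $r=1$. Finally, $N$ is geometrically stable by Lemma \ref{lem_stab}.
\end{proof}

\begin{prop}\label{prop_inj}
If $d=\ind(D)\,d'$, then $N\lmt[\iota(N)]$ induces an injection
\[ \RepD^{\theta-gs}(k)/\GD(k)\lra\cT^{-1}([D]). \]
\end{prop}

\begin{proof}
The point $\iota(N)$ is stable by Lemma \ref{lem_stab}, and $u_{D,\tau}\cdot\tau(\iota(N))=\iota(N)$ by \eqref{eq_fixed}. So $[\iota(N)]$ is a rational point, of type $[c_{u_D}]=[D]$ by the definition of $\cT$. It depends only on the orbit of $N$, as $\iota$ respects products.

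Suppose that $\iota(N)\simeq\iota(N')$. The $k$-linear equations $g_{h(a)}N_a=N'_ag_{t(a)}$ in $g\in\prod_v\Mat_{d'_v}(D)$ then have a non-zero solution over $\kb$, and hence a non-zero solution $g$ over $k$. By \eqref{eq_schur}, $\iota(g)$ is a non-zero multiple of an isomorphism $\iota(N)\lra\iota(N')$. So each $g_v$ becomes bijective over $\kb$, and is therefore bijective. Thus $g\in\GD(k)$ and $g\cdot N=N'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_div}]
Let $[M]$ be a rational point of type $[D]$. By Proposition \ref{prop_surj}, it comes from a geometrically stable representation over some division algebra $D'$ whose index divides $d$. By Proposition \ref{prop_inj}, its type is $[D']$, so $D'=D$. Hence $\ind(D)$ divides $d$, and the injection of Proposition \ref{prop_inj} is onto. The assertions about $u_D$, $\RepD$ and $\GD$ were established in $\S$\ref{sec_split}, and the decomposition is the partition of $\Modgs(k)$ into the fibres of $\cT$.
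\end{proof}

\begin{ex}\label{ex_quat}
Let $k=\mathbb{R}$, let $Q$ have two vertices and three arrows from the first to the second, and let $\theta=(1,0)$. Consider the $\mathbb{H}$-representation $N=(1,i,j)$ of dimension $(1,1)$. A subrepresentation $(W_1,W_2)$ of $\iota(N)$ satisfies $W_1\subset W_2\subset\mathbb{C}^2$. If its slope is at least $1/2$, then $W_1=W_2$, and this subspace is invariant under $\iota(i)$ and $\iota(j)$, which generate $\Mat_2(\mathbb{C})$. So $\iota(N)$ is stable and defines a real point of type $[\mathbb{H}]$, although $Q$ has no oriented cycles (\textit{cf.}\ the question raised in \cite[$\S$1.5]{HS}).
\end{ex}

\section{Arbitrary modifying families}\label{sec_families}

Theorem \ref{thm_div}, together with \eqref{eq_fixed} and Lemma \ref{lem_stab}, gives Theorem \ref{thm_decomp} for the families $u_D$. To show that the choice of family is immaterial, we use Lemma \ref{lem_min} a second time. The next two statements are classical: the first is a case of the Noether--Deuring Theorem \cite[$\S$29]{CR}, and the second says that a module over a crossed product algebra is determined by its dimension.

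\begin{lemma}\label{lem_unique}
Let $W$ be a $\kb$-representation of any quiver with $\End(W)=\kb$. Then any two models of $W^n$ are isomorphic.
\end{lemma}

\begin{proof}
Let $X\neq0$ be a model of $W^n$ and take $U$ and $e$ as in Lemma \ref{lem_min}. By \eqref{eq_hom}, $\Hom(U,X)$ has dimension $en$ over $k$, so it has a basis $f_1,\dots,f_m$ over the division algebra $\End(U)$, with $m=n/e$. The image of $f=(f_1,\dots,f_m):U^m\lra X$ contains that of every morphism $U\lra X$. By \eqref{eq_hom}, the same holds over $\kb$, where the images of the morphisms $W^e\lra W^n$ span $W^n$. So $f$ is surjective, and $X\simeq U^{n/e}$ by dimension.
\end{proof}

\begin{prop}\label{prop_families}
Let $u$ and $u'$ be modifying families with the same cocycle $c$. Then there is $g\in\G(\kb)$ such that $u'_\tau=g\,u_\tau\,\tau(g)^{-1}$ for all $\tau\in\Gal_k$.
\end{prop}

\begin{proof}
Choose a finite Galois extension $L=k(\xi)$, with group $\Gamma$, such that $u$ and $u'$ factor through $\Gamma$ and have entries in $L$. Fix a vertex $v$ and put $n=d_v$. On $X=L^n$, consider the $k$-linear operators $m_\lambda(x)=\lambda x$ for $\lambda\in L$ and $s_\tau(x)=u_{\tau,v}\tau(x)$ for $\tau\in\Gamma$. They satisfy
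\[ s_1=\mathrm{Id},\qquad m_\lambda s_\tau=s_\tau m_{\tau^{-1}(\lambda)},\qquad s_\sigma s_\tau=m_{c(\sigma,\tau)}s_{\sigma\tau}. \]
Through $m_\xi$ and the $s_\tau$, we view $X$ as a $k$-representation of the quiver with one vertex and $|\Gamma|+1$ loops. Define $X'$ in the same way from $u'$.

The splitting of $\kb\otimes L$ gives $\kb\otimes X=\bigoplus_{\tau\in\Gamma}X_\tau$, where $X_\tau$ is the $n$-dimensional subspace on which each $m_\lambda$ acts as the scalar $\tau^{-1}(\lambda)$. By the second relation, $s_\tau$ maps $X_1$ isomorphically onto $X_\tau$. So, as $x$ runs through a basis of $X_1$, the vectors $x_\tau:=s_\tau x$ form a basis of $\kb\otimes X$, and
\[ m_\xi x_\tau=\tau^{-1}(\xi)\,x_\tau,\qquad s_\sigma x_\tau=(\sigma\tau)^{-1}\big(c(\sigma,\tau)\big)\,x_{\sigma\tau}. \]
Thus $X$ is a model of $W_c^n$, where $W_c$ is the representation with basis $(x_\tau)_{\tau\in\Gamma}$ defined by these formulae. They involve $c$ but not $u$, so $X'$ is also a model of $W_c^n$. Moreover, $\End(W_c)=\kb$, because $x_1$ spans an eigenspace of $m_\xi$ and generates $W_c$.

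Lemma \ref{lem_unique} now gives an isomorphism $g_v:X\lra X'$. It commutes with $m_\xi$, so it lies in $\GL_n(L)$. It intertwines the operators $s_\tau$, so $g_vu_{\tau,v}=u'_{\tau,v}\tau(g_v)$. We take $g=(g_v)_{v\in V}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_decomp}]
A stable point fixed by the action modified by $u$ has type $[c_u]$. So if $[c_u]\notin\im\cT$, both sets are empty. Otherwise, $[c_u]=[c_{u_D}]$ for some $D$ as in Theorem \ref{thm_div}, and after rescaling $u$ we may assume that $c_u=c_{u_D}$. By Proposition \ref{prop_families}, $u_\tau=g\,u_{D,\tau}\,\tau(g)^{-1}$ for some $g\in\G(\kb)$. Then $M\lmt g\cdot M$ and conjugation by $g$ carry the fixed loci for $u_D$ bijectively onto those for $u$, compatibly with the group actions and without changing $[M]$. Hence the statement for $u$ follows from the statement for $u_D$.
\end{proof}

\section{Fields of moduli}\label{sec_moduli}

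For $M\in\Repgs(\kb)$, we define the \emph{field of moduli} $k_M\subset\kb$ to be the fixed field of $\{\tau\in\Gal_k:\tau(M)\simeq M\}$. With this definition, we recover the conclusion of \cite[Theorem 1.4]{HS}.

\begin{cor}
The field $k_M$ is the residue field of $[M]$ in $\Modgs$. There are a central division algebra $D$ over $k_M$ and a $\theta$-geometrically stable $D$-representation $N$, both unique up to isomorphism, such that $\iota(N)\simeq M$.
\end{cor}

\begin{proof}
An element of $\Gal_k$ fixes a $\kb$-point of a $k$-variety if and only if it fixes the image of its residue field in $\kb$ pointwise. This gives the first claim. The second follows from Propositions \ref{prop_surj} and \ref{prop_inj} over the perfect field $k_M$.
\end{proof}

\begin{rmk}
In the arXiv version of \cite{HS}, the field of moduli is defined as the intersection of the fields $k\subset L\subset\kb$ over which $M$ has a model. This intersection can be larger than $k_M$. In Example \ref{ex_quat}, the representation $M=\iota(N)$ has $k_M=\mathbb{R}$, but its type is non-trivial, so it has no real model and the intersection is $\mathbb{C}$.
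\end{rmk}

\end{document}
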